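\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\usepackage[numbers,compress]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Def}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Identifiability and estimation of noisy dependent vectors\\ from their largest coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In competing risks, auctions and self-selection models, only the most extreme coordinates of a random vector are recorded. When the coordinates are dependent, such data do not in general determine the marginal distributions. Existing remedies use covariates, a restricted copula, or a finite latent class structure, and efficient algorithms assume independence or a known covariance.
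We solve the identifiability problem for vectors that are the sum of an arbitrarily dependent sub-Gaussian signal and an independent Gaussian noise. The $m$ largest coordinates and their labels identify the $k$-dimensional marginals if and only if $k<m$, or $k=m$ and the variance proxy of the signal is smaller than the noise variance. The case $k=m=1$ gives a sharp threshold for the identifiability of dependent competing risks, with no covariate and no copula model.
In every identifiable case we give explicit estimators whose sample complexity is polynomial in the dimension and the inverse accuracy, and we prove lower bounds on its exponent. We also show that the two largest coordinates determine every nonsingular multivariate normal law, and that a well-conditioned one can be learned from them in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many data sets record only the winner of a comparison. A survival study reports the first failure and its cause, a wage survey reports earnings in the best sector \citep{roy}, and an auction house reports the highest bids. The other values are missing not at random, because their absence is decided by the values themselves. For independent coordinates, the extreme value and its label determine all the marginals \citep{berman}. Under dependence they do not: \citet{tsiatis} showed that such data can also be explained by independent risks, whose marginals may be quite different. Similarly, the joint law of correlated private values is not identified from an incomplete set of bids \citep{atheyhaile}.

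A large literature restores identifiability by adding structure. One may assume that the copula is known \citep{zhengklein}, or that both the copula and the marginals are parametric \citep{czado}. One may use covariates \citep{hh89,abbring}, as in the recent works \citep{shih,tedesco}. In auctions, several order statistics suffice when the bids are independent given a finite latent class \citep{mbakop,luoxiao}. For the normal model with unrestricted covariance, the classical results concern dimensions two and three \citep{basughosh,hh90}; see the survey \citep{mukherjea}.

Finite-sample guarantees are more restrictive still. \citet{auctions} estimate independent bid distributions from winning bids, and \citet{fisherman} treat self-selection with independent Gaussian errors. \citet{censored} allow correlations. They learn the covariance when each coordinate is censored according to its own value, but assume it known when censoring compares several coordinates. To our knowledge, two questions have remained open. Can the marginals be recovered without covariates when both they and the dependence are nonparametric? And can a correlated normal vector be learned efficiently from a bounded number of its order statistics?

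\paragraph{Contributions.} We study an arbitrary sub-Gaussian latent vector of $\R^p$ observed with independent Gaussian noise, when only the $m$ largest coordinates and their labels are recorded.
\begin{itemize}
\item We determine exactly which marginals are identifiable, for all $p$, $m$ and noise levels (Proposition \ref{prop:id}). For the marginals of order $m$ there is a sharp threshold, whose critical case we also settle.
\item In all identifiable cases we give estimators with polynomial sample complexity (Proposition \ref{prop:marg}). They are sample means with signed weights, and no observation probability has to be estimated.
\item We learn the mean and the full covariance of a well-conditioned normal vector from its two largest coordinates, in polynomial time (Proposition \ref{prop:normal}). One coordinate is not enough.
\item We show that, for marginals of order less than $m$ and a signal at least as strong as the noise, our exponent is optimal up to a constant factor. For those of order $m$, the exponent must diverge at the threshold (Proposition \ref{prop:lower}).
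\end{itemize}
Several tools come from earlier work. Using extreme observations, for which selection disappears, is the idea of identification at infinity \citep{chamberlain,hh90}. Comparisons of Gaussian tails give identifiability of finite normal mixtures with missing values in \citep{miao}. Polynomial extrapolation of analytic functions is studied in \citep{demanet}, and truncated densities and censored finite mixtures are learned in \citep{taylor,tai}; Lemma \ref{lem:K} is a standard device of this kind. Lemma \ref{lem:W} is a quantitative one-sided form of Hardy's uncertainty principle \citep{hardy}, which we obtain by Carleman's method \citep{aizenberg}.

\section{Noisy vectors observed through their top ranks: identifiability}\label{sec:model}

\paragraph{Setting.} Let $\sigma>0$, $B>0$ and $\tau\ge0$ be given. We denote by $\mathcal P(B,\tau)$ the set of laws of vectors $X\in\R^p$ that satisfy the following.
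\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item\label{A1} $X=U+\sigma Z$, where $Z\sim\mathcal N(0,\mathrm{Id}_p)$ is independent of $U$.
\item\label{A2} For every $v\in\R^p$ with at most two nonzero entries,
\[
\E e^{\langle v,U\rangle}\le\Theta(v):=\exp\big(B\|v\|_1+\tau^2|v|^2/2\big).
\]
\end{enumerate}
Here $|v|$ is the Euclidean norm, and $\tau^2$ is the variance proxy of the signal. Nothing else is assumed on the law of $U$. For instance, $\mathcal P(B,0)$ allows every law of $U$ on $[-B,B]^p$.

Let $1\le m<p$, and order the coordinates as $X_{I_1}>\dots>X_{I_p}$; ties have probability zero. We observe $n$ independent copies of the \emph{top-$m$ record}
\[
Y=\big((I_1,X_{I_1}),\dots,(I_m,X_{I_m})\big).
\]
Competing risks correspond to $m=1$, with $-X_i$ the logarithm of the $i$-th latent failure time. For $S\subset\{1,\dots,p\}$, let $f_S$ be the density of $X_S=(X_i)_{i\in S}$.

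\paragraph{Model identifiability.} We say that the \emph{$k$-marginals are identifiable} if any two laws in $\mathcal P(B,\tau)$ that give the same law of $Y$ have the same $f_S$ for all $|S|=k$.

\begin{prop}[Identifiability]\label{prop:id}
Let $1\le m<p$ and $1\le k\le p$. The $k$-marginals are identifiable in $\mathcal P(B,\tau)$ from the top-$m$ record if and only if
\[
k<m,\qquad\text{or}\qquad k=m\ \text{ and }\ \tau<\sigma .
\]
\end{prop}

The proof is given in Appendix \ref{app:id}. The case $k<m$ does not use \ref{A2}, and the counterexamples satisfy \ref{A2} for all $v\in\R^p$. The threshold depends neither on $B$ nor on $p$ or $m$. In particular, if any bounded vector of log-failure times is perturbed by any amount of Gaussian noise, the first failure and its cause determine all the one-dimensional marginals. This agrees with \citep{tsiatis}: when the equivalent independent model has other marginals, it lies outside the class.

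From now on we rescale so that $\sigma=1$, and we set $\kappa=1+\tau^2$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. Assumption \ref{A1} gives
\begin{equation}\label{eq:fS}
f_S(t)=\E\prod_{i\in S}\phi(t_i-U_i),
\end{equation}
and Chernoff's bound gives, for $s\ge0$ and $i\ne l$,
\begin{equation}\label{eq:tails}
\Pb(\pm X_i>B+s)\le e^{-s^2/(2\kappa)},\qquad \Pb(X_i\wedge X_l>B+s)\le e^{-s^2/\kappa}.
\end{equation}
The letter $C$ denotes absolute constants, unless a dependence is indicated.

\section{Estimators and their guarantees}\label{sec:est}

We first explain the method, and the origin of the threshold, for two competing risks.

\subsection{Toy example: one marginal from the larger of two coordinates}

Take $p=2$ and $m=1$, so that $X_1$ is seen only when $X_1>X_2$. We want to estimate $f_{\{1\}}(t)=\E\phi(t-U_1)$. The argument has three steps.

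(i) Suppose that a weight $W(t,\cdot)$ satisfies $\int W(t,x)\phi(x-u)\,dx\approx\phi(t-u)$ for all $u\in\R$. Then $\E W(t,X_1)\approx f_{\{1\}}(t)$, whatever the law of $U$.

(ii) Only $W(t,X_1)\one\{X_1>X_2\}$ is observable. On the missing event, $X_1=X_1\wedge X_2$. So if $W(t,x)=0$ for $x<0$ and $|W(t,x)|\le\eta\,e^{ax^2/2}$, the missing part contributes at most
\[
\eta\,\E\exp\big(a(X_1\wedge X_2)_+^2/2\big).
\]
By \eqref{eq:tails}, this expectation is finite when $a<2/\kappa$.

(iii) Lemma \ref{lem:W} below provides such weights, with $\eta$ arbitrarily small, for every $a>1$.

The two conditions on $a$ are compatible exactly when $\kappa<2$, that is, when $\tau<1$.

\subsection{Estimation of the marginal distributions}

Let $\mathcal E$ be the set of entire functions $G$ such that $|G(x+\ii y)|\le e^{y^2/2}$ for all real $x,y$. It contains $\phi(\cdot-u)$ for every $u\in\R$. Let $P_j$ be the Legendre polynomials. For $R\ge1$, $\theta\in\mathbb C$ with $|\theta|=1$, and $N=\lceil3\cdot10^4R^2\rceil$, define
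\[
K_{R,\theta}(t,x)=\frac{\one\{R<x\le2R\}}{R}\sum_{j=0}^{N-1}(2j+1)\,P_j\Big(\frac{2t}{\theta R}-3\Big)P_j\Big(\frac{2x}{R}-3\Big),\qquad K_R=K_{R,1}.
\]

\begin{lem}[Weights on a distant interval]\label{lem:K}
There is an absolute constant $C_0$ such that, for $t\in[-R,R]$ and $G\in\mathcal E$,
\[
|K_{R,\theta}(t,x)|\le R^{-1}e^{C_0R^2},\qquad\Big|\int K_{R,\theta}(t,x)G(\theta x)\,dx-G(t)\Big|\le e^{-R^2}.
\]
\end{lem}

\begin{lem}[Weights that are small in the bulk]\label{lem:W}
Let $a>1$. There are constants $A\ge1$ and $C_a$, depending only on $a$, with the following property. For every $R\ge1$, the real kernel $W_R$ given by \eqref{eq:W} vanishes unless $0\le x\le AR$, and for $t\in[-R,R]$ and $u\in\R$,
\[
|W_R(t,x)|\le e^{-R^2}e^{ax^2/2},\qquad\Big|\int W_R(t,x)\phi(x-u)\,dx-\phi(t-u)\Big|\le C_ae^{-R^2}.
\]
\end{lem}

The proofs are given in Appendices \ref{app:K} and \ref{app:W}. Both bounds are uniform in $u$, which is why the dependence between the latent coordinates can be left unspecified.

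\begin{Def}[Marginal estimators]\label{def:est}
Let $|S|=k$ and $t\in[-R,R]^S$. If $k<m$, set
\begin{equation}\label{eq:T1}
T_t=\one\Big\{\max_{l\notin S}X_l\le R\Big\}\prod_{i\in S}K_R(t_i,X_i).
\end{equation}
If $k=m$ and $\tau<1$, take $a=1/2+1/\kappa$, choose $j\in S$, and set
\begin{equation}\label{eq:T2}
T_t=\one\Big\{\max_{l\notin S}X_l<X_j\Big\}\,W_R(t_j,X_j)\prod_{i\in S\setminus\{j\}}K_{AR}(t_i,X_i).
\end{equation}
Let $\hat f_S(t)$ be the sample mean of $T_t$ for $t\in[-R,R]^S$, and $0$ elsewhere.
\end{Def}

Both statistics are functions of $Y$. Indeed, \eqref{eq:T1} vanishes unless $S=\{I_1,\dots,I_k\}$, and then its indicator is $\one\{X_{I_{k+1}}\le R\}$. Likewise, \eqref{eq:T2} vanishes unless $S=\{I_1,\dots,I_m\}$ and $I_m=j$, and then its indicator equals $1$.

\begin{prop}[Sample complexity]\label{prop:marg}
Let $0<\eps\le1/2$. For a suitable $R$, depending only on $(B,\tau,p,k,\eps)$, we have $\E\|\hat f_S-f_S\|_1\le\eps$ throughout $\mathcal P(B,\tau)$ in each of the following cases:
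\begin{enumerate}[label=(\roman*)]
\item $k<m$ and $n\ge C_k\exp\{Ck(B^2+\kappa\log(p/\eps))\}$;
\item $k=m$, $\tau<1$ and $n\ge C_{k,\tau}\exp\{C_\tau k(B^2+\log(p/\eps))\}$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app:marg}. Note that no lower bound is assumed on the probability of observing $S$.

\subsection{Learning a normal vector from its two largest coordinates}

When $\tau\ge1$, Proposition \ref{prop:id} shows that the top-$2$ record does not identify pairwise marginals nonparametrically. For normal vectors we can nevertheless recover every covariance. We assume the following.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*,start=3]
\item\label{A3} $X\sim\mathcal N(\mu,\Sigma)$, with $\Sigma\succeq\mathrm{Id}_p$, and with $\Sigma_{ii}\le\kappa$ and $|\mu_i|\le B$ for all $i$.
\end{enumerate}
Then \ref{A1} holds with $U\sim\mathcal N(\mu,\Sigma-\mathrm{Id}_p)$, and the first bound in \eqref{eq:tails} holds for both $X_i$ and $U_i$. Only the diagonal of $\Sigma$ is bounded above, so strong common factors are allowed.

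The idea is to relate a coordinate to the identity of the winner. For $0<h\le1$ and $j\ne l$, define the rates of near ties
\[
q_{jl}=h^{-1}\,\Pb\big(I_1=j,\ I_2=l,\ X_j-X_l<h\big).
\]

\begin{lem}[Linear equations for the covariances]\label{lem:stein}
Under \ref{A3}, put $R_0=B+\sqrt{2\kappa\log(4p)}$ and $\gamma=\phi(2R_0+2)^2/2$. For all $i\ne j$,
\[
\Big|\mathrm{Cov}\big(X_i,\one\{I_1=j\}\big)-\sum_{l\ne j}q_{jl}(\Sigma_{ij}-\Sigma_{il})\Big|\le\sqrt{\kappa h},\qquad q_{ji}\ge\gamma.
\]
\end{lem}

The covariance on the left involves $X_i$ when it is missing, but Lemma \ref{lem:K} allows us to estimate it. Let $M_i=\max_{l\ne i}X_l$, and let $J_i$ be the label that attains this maximum. For a function $\psi(t,M_i,J_i)$, set
\begin{equation}\label{eq:Tpsi}
T_i^\psi=\one\{M_i\le R\}\int_{-R}^RK_R(t,X_i)\,\psi(t,M_i,J_i)\,dt.
\end{equation}
This vanishes unless $(I_1,I_2)=(i,J_i)$, so it is a function of the top-$2$ record. The choices $\psi=t$, $\psi=t^2$ and $\psi=t\,\one\{J_i=j,\ t<M_i\}$ serve to estimate, respectively,
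\[
\mu_i,\qquad s_i=\E X_i^2,\qquad c_{ij}=\E\big[X_i\one\{I_1=j\}\big].
\]

\begin{prop}[Mean and covariance estimators]\label{prop:normal}
Assume \ref{A3} and $m=2$. Let $0<\eps\le1/2$ and
\[
n\ge\exp\big\{C\kappa\big(B^2+\kappa\log p+\log(1/\eps)\big)\big\}.
\]
With probability at least $0.9$, Algorithm \ref{alg} estimates every entry of $\mu$ and $\Sigma$ within $\eps$. It uses a number of real arithmetic operations polynomial in $n$ and $p$.
\end{prop}

The proofs of Lemma \ref{lem:stein} and Proposition \ref{prop:normal} are given in Appendix \ref{app:normal}. Any two nonsingular normal laws satisfy \ref{A3} after a common rescaling, with common $B$ and $\kappa$. Hence \emph{the top-$2$ record identifies every nonsingular normal law}.

An elementary symmetry shows that the top-$1$ record does not when $p\ge4$. Take two independent standard pairs with the same nonzero correlation, placed either at positions $\{1,2\},\{3,4\}$ or at positions $\{1,3\},\{2,4\}$. The maximum has the same law in both cases, and its label is uniform and independent of it. Further independent coordinates can be appended.

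\subsection{Algorithm}

Algorithm \ref{alg} collects these steps. Its tuning parameters are specified in Appendix \ref{app:normal}. The integrals in \eqref{eq:Tpsi} are integrals of polynomials over intervals, so they are computed exactly.

\begin{algorithm}[h]
\caption{Normal parameters from the two largest coordinates.}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $n$ top-$2$ records, level $R$, width $h$.
\STATE Compute the empirical versions $\hat\pi_j$ of $\pi_j=\Pb(I_1=j)$ and $\hat q_{jl}$ of $q_{jl}$.
\FOR{$i=1,\dots,p$}
\STATE Compute $\hat\mu_i$, $\hat s_i$ and $(\hat c_{ij})_{j\ne i}$ as sample means of \eqref{eq:Tpsi}.
\STATE Find $\hat v\in\R^p$ with $\hat v_i=0$ and $\sum_{l\ne j}\hat q_{jl}(\hat v_j-\hat v_l)=\hat c_{ij}-\hat\mu_i\hat\pi_j$ for all $j\ne i$. Take $\hat v=0$ if this system is singular.
\STATE Set $\hat\Sigma_{il}=\hat s_i-\hat\mu_i^2+\hat v_l$ for all $l$.
\ENDFOR
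\RETURN $\hat\mu$ and $(\hat\Sigma+\hat\Sigma^T)/2$.
\end{algorithmic}
\end{algorithm}

\section{Lower bounds}\label{sec:lower}

The exponents in Proposition \ref{prop:marg} depend on $k$ and $\tau$. The next result shows that they have to.

\begin{prop}[Necessary sample sizes]\label{prop:lower}
Let $k\le m$ and $S=\{1,\dots,k\}$. Suppose that some estimator based on $n$ top-$m$ records satisfies $\E\|\hat f-f_S\|_1\le\eps$ throughout $\mathcal P(B,\tau)$.
\begin{enumerate}[label=(\roman*)]
\item If $\tau>0$ and $p\ge m+2k$, then $n\ge c\,(p/\eps)^{k\tau^2/64}$ for $\eps\le\eps_0$, where $c,\eps_0>0$ depend only on $(B,\tau,m)$.
\item If $k=m$ and $0<\tau<1$, then $n\ge c\,\eps^{-\tau^2/(2(1-\tau^2))}$ for $\eps\le\eps_0$, where $c,\eps_0>0$ depend only on $(B,\tau,p)$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app:lower}. For fixed $B$, $k<m$, $\tau\ge1$ and $p\ge m+2k$, the optimal sample size is therefore a power of $p/\eps$ whose exponent lies between two absolute multiples of $k\kappa$. For $k=m$, the exponent tends to infinity as $\tau$ approaches the threshold.

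The exponent of $p$ must also grow with $\kappa$ in the normal model. Let $X_1\sim\mathcal N(\pm B,1)$, and let the other coordinates be independent $\mathcal N(0,\kappa)$. Two of these exceed $y=\sqrt{\kappa\log p}$, except with probability $\exp(-p^{1/2-o(1)})$, while $\Pb(X_1>y)=p^{-\kappa/2+o(1)}$. So $p^{\kappa/2-o(1)}$ records are needed to find the sign of $\mu_1$.

\section*{Conclusion}

For a dependent signal observed with Gaussian noise, we have determined which marginals the top ranks identify, and we have estimated them with polynomially many samples. Two ranks suffice to learn a well-conditioned normal vector in polynomial time.

The results are theoretical. They require a known noise level, or a lower bound on it if the excess noise is counted in $U$. Our constants are far too large for practice, and we report no experiments. We have not found the optimal exponent for $k=m$, and the exponent of $p$ in the normal model is only located between orders $\kappa$ and $\kappa^2$. Ascending auctions, where the largest value itself is hidden, are a natural next case.

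\appendix

\section{Proof of Proposition \ref{prop:id}}\label{app:id}

We take $\sigma=1$. Sufficiency follows from the bias bounds \eqref{eq:bias1} and \eqref{eq:bias2} below. They show that $\E T_t\to f_S(t)$ as $R\to\infty$ for each fixed $t$, and $\E T_t$ depends only on the law of $Y$.

For necessity, we build a signed measure that the record does not detect. We treat two variables first and the general case afterwards.

\subsection{Preliminaries}

\begin{lem}\label{lem:mix}
Let $\nu$ be a finite signed measure on $\R^p$ with $\nu(\R^p)=0$. Suppose that $\int e^{\langle v,u\rangle}\,d|\nu|(u)\le\Lambda\,\Theta(v)$ for all $v$, where $\Lambda\ge1$. Put $\omega=Be^{-B-\tau^2/2}/\Lambda$. Then $\omega\nu$ is the difference of two probability measures that satisfy \ref{A2} for all $v\in\R^p$.
\end{lem}

\begin{proof}
Let $\nu_\pm$ be the Jordan parts of $\nu$. They have the same mass $\lambda\le\Lambda$, and $\omega\lambda\le1$. The probability measures $(1-\omega\lambda)\delta_0+\omega\nu_\pm$ have Laplace transforms $1+\omega\int(e^{\langle v,u\rangle}-1)\,d\nu_\pm$. It suffices to bound this integral by $(\Theta(v)-1)/\omega$.

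Let $s=\|v\|_1$. If $0<s\le1$, convexity gives $e^{\langle v,u\rangle}-1\le s\,e^{\langle v/s,u\rangle}$. The integral is then at most $s\Lambda e^{B+\tau^2/2}$, and $s\le(\Theta(v)-1)/B$. If $s\ge1$, then $\Theta(v)\ge e^B$, so the integral is at most
\[
\Lambda\Theta(v)\le\Lambda\frac{\Theta(v)-1}{1-e^{-B}}\le\Lambda\frac{e^B}{B}(\Theta(v)-1).\qedhere
\]
\end{proof}

Call $w\in C^\infty(\R^d)$ \emph{admissible} if $w$ and each of its derivatives is bounded by $C'\exp(-|u|^2/2+b|u|)$ for some $C'$ and $b<B$, which may depend on the derivative. Let $\phi_d$ be the standard normal density on $\R^d$, and set
\[
\mathcal A_d=\{\phi_d*w:\ w\text{ admissible}\},\qquad
\mathcal C_d=\{\phi_d*w:\ w\in C^\infty,\ \operatorname{supp}w\subset[-B/2,B/2]^d\}.
\]
These are vector spaces of Schwartz functions, and $\mathcal C_d\subset\mathcal A_d$. Both are stable under differentiation. They are also stable under multiplication by polynomials, because
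\[
x_i\,(\phi_d*w)=\phi_d*(u_iw-\partial_iw).
\]
Admissibility is preserved by orthogonal changes of variables, and by tensor products with compactly supported smooth functions.

Fix a smooth probability density $g$ supported in $[-B/2,B/2]$, with distribution function $\bar g$. Put $f_0=\phi*g\in\mathcal C_1$ and $F_0=\phi*\bar g$. Then $f_0$ is a positive density with distribution function $F_0$.

\subsection{Two variables}

\begin{lem}\label{lem:two}
There is $G_0\in\mathcal A_2$ such that $\Xi(x,y)=f_0(x)F_0(y)-G_0(x,y)$ vanishes with its gradient on the line $x=y$.
\end{lem}

\begin{proof}
Use the orthonormal coordinates $s=(u_1+u_2)/\sqrt2$ and $z=(u_2-u_1)/\sqrt2$. Then $f_0\otimes F_0=\phi_2*w$, where
\[
w(s,z)=g\Big(\frac{s-z}{\sqrt2}\Big)\,\bar g\Big(\frac{s+z}{\sqrt2}\Big).
\]
All derivatives of $w$ are bounded, and they vanish unless $|s-z|\le B/\sqrt2$. On this strip, $\phi(z)\le\exp(-s^2/2+B|s|/\sqrt2)$. Hence the functions
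\[
w_j(s)=\int w(s,z)\,z^j\phi(z)\,dz,\qquad j=0,1,
\]
are admissible. Choose an even $e_0$ and an odd $e_1$ in $C_c^\infty(\R)$ with $\int e_j(z)z^j\phi(z)\,dz=1$. The function $\tilde w(s,z)=w_0(s)e_0(z)+w_1(s)e_1(z)$ is admissible, and for every $s$,
\[
\int(w-\tilde w)(s,z)\,\phi(z)\,dz=\int(w-\tilde w)(s,z)\,z\phi(z)\,dz=0.
\]
Since $\phi'(-z)=z\phi(z)$, both $\phi_2*(w-\tilde w)$ and its $z$-derivative vanish on the line $z=0$. Take $G_0=\phi_2*\tilde w$.
\end{proof}

\subsection{The general case}\label{app:general}

\paragraph{A function that vanishes at ties.} We construct a function $F$ on $\R^{m+1}$ that vanishes with its gradient wherever two of its arguments coincide. Let $V_d=\prod_{i<j\le d}(x_i-x_j)$.

\emph{Case $k>m$, any $\tau\ge0$.} Take $F=V_{m+1}^2\prod_{i\le m+1}f_0(x_i)$, a nonzero element of $\mathcal C_{m+1}$.

\emph{Case $k=m$, $\tau\ge1$.} Write $x=(x_1,\dots,x_m)$ and $y=x_{m+1}$. For $j\le m$, let $Q_j=\prod_{i\le m,\,i\ne j}(y-x_i)^2$. As polynomials in $y$ over the field $\R(x)$, the $Q_j$ have no common root. B\'ezout's identity, after clearing denominators, gives polynomials $A_j(x,y)$ and $D(x)\ne0$ with $\sum_jA_jQ_j=D$. Take
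\[
F=V_m^2\sum_{j=1}^mA_jQ_j\,\Xi(x_j,y)\prod_{i\le m,\,i\ne j}f_0(x_i).
\]
On $\{x_i=x_j\}$ the double zero comes from $V_m^2$. On $\{y=x_i\}$ it comes from $\Xi$ in the term $j=i$, and from $Q_j$ in the other terms. Moreover,
\begin{equation}\label{eq:Fsplit}
F=F_*(x)F_0(y)-G_*(x,y),\qquad F_*=V_m^2D\prod_{i\le m}f_0(x_i)\in\mathcal C_m\setminus\{0\},\qquad G_*\in\mathcal A_{m+1}.
\end{equation}

\paragraph{The signed measure.} In both cases, put
\[
F_p=F\prod_{l>m+1}F_0(x_l),\qquad\Delta=\partial_1\cdots\partial_pF_p=\phi_p*\nu .
\]
Since $F_0'=f_0$, we have $\Delta\in\mathcal C_p$ in the first case and $\Delta\in\mathcal A_p$ in the second, and we take for $\nu$ the corresponding function $w$. The function $F_p$ is a sum of tensor products of Schwartz functions and copies of $F_0$, so it is the distribution function of $\Delta(x)\,dx$. It tends to $0$ as $x_1\to\infty$, so $\Delta$ and $\nu$ have total mass zero.

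In the first case, the marginal of $\Delta$ on $\{1,\dots,m+1\}$ has distribution function $F\ne0$. Its marginal on $\{1,\dots,k\}$ is therefore nonzero. In the second case, \eqref{eq:Fsplit} shows that its marginal on $\{1,\dots,m\}$ has distribution function $F_*\ne0$.

\paragraph{The record does not detect $\Delta$.} Consider the image of $\Delta(x)\,dx$ under the record map. At labels $i_1,\dots,i_m$ and values $t_1>\dots>t_m$, its density is $\partial_{i_1}\cdots\partial_{i_m}F_p$, evaluated at $x_{i_r}=t_r$ and with all other coordinates equal to $t_m$.

At least two indices $\alpha,\beta\le m+1$ are not among $i_1,\dots,i_{m-1}$. The evaluation point lies on the hyperplane $\{x_\alpha=x_\beta\}$. The function $\partial_{i_m}F_p$ vanishes on this hyperplane, and the derivatives $\partial_{i_1},\dots,\partial_{i_{m-1}}$ are tangent to it. So the density is zero.

\paragraph{Conclusion of the proof.} In the first case, $\nu$ is supported in $[-B/2,B/2]^p$. In the second case, completing the square gives
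\[
\int e^{\langle v,u\rangle}e^{-|u|^2/2+b|u|}\,du\le C_{p,b}\,e^{|v|^2/2+b|v|}\le C_{p,b}\,\Theta(v),
\]
since $b<B$ and $\tau\ge1$. Lemma \ref{lem:mix} thus applies in both cases. It gives two laws in $\mathcal P(B,\tau)$ whose densities differ by $\omega\Delta$. They have the same law of $Y$ and different $k$-marginals. \qed

\section{Proofs for Section \ref{sec:est}}

\subsection{Proof of Lemma \ref{lem:K}}\label{app:K}

We have $|P_j|\le1$ on $[-1,1]$. Laplace's formula
\[
P_j(\zeta)=\frac1\pi\int_0^\pi\big(\zeta+\sqrt{\zeta^2-1}\cos\vartheta\big)^j\,d\vartheta
\]
gives $|P_j(\zeta)|\le11^j$ for $|\zeta|\le5$. Hence $R\,|K_{R,\theta}|\le N^211^N\le44^N$, which is the first bound. By orthogonality, every polynomial $Q$ of degree less than $N$ satisfies
\[
\int K_{R,\theta}(t,x)Q(x)\,dx=Q(t/\theta).
\]
Let $Q$ be the Taylor polynomial at $0$, of degree $N-1$, of $z\mapsto G(\theta z)$. Cauchy's estimates on the circle $|z|=200R$ give
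\[
|G(\theta z)-Q(z)|\le2e^{20000R^2}100^{-N}\qquad\text{for }|z|\le2R.
\]
The error in the lemma is therefore at most
\[
2(44^N+1)\,e^{20000R^2}100^{-N}\le4e^{20000R^2}2^{-N}\le e^{-R^2}.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:W}}\label{app:W}

We first continue $G\in\mathcal E$ from the positive half-line to a segment of argument $\pi/4$, and then apply Lemma \ref{lem:K}.

\paragraph{An auxiliary function.} Put $\lambda=C_0+2$. Since $a>1$, we can choose $\eta\in(0,\pi/8]$ so small that
\begin{equation}\label{eq:eta}
\tfrac12\cos^2\eta-\tfrac a2\cos2\eta+\lambda\sin2\eta\le-\tfrac{a-1}4.
\end{equation}
Let $\alpha=\pi/2-\eta$, choose $\rho\in(2,\pi/\alpha)$, and set $c_0=\cos(\rho\alpha/2)>0$. On the sector $0\le\arg z\le\alpha$, define with the principal power
\[
H(z)=\exp\Big\{\big(\tfrac a2-\ii\lambda\big)z^2-(2R)^{2-\rho}\big(ze^{-\ii\alpha/2}\big)^\rho\Big\}.
\]
For $z=re^{\ii\vartheta}$,
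\[
\log|H(z)|=r^2\big(\tfrac a2\cos2\vartheta+\lambda\sin2\vartheta\big)-(2R)^{2-\rho}r^\rho\cos\big(\rho(\vartheta-\alpha/2)\big),
\]
and the last cosine lies in $[c_0,1]$. Put $A=2((a/2+1)/c_0)^{1/(\rho-2)}$ and $\theta=e^{\ii\pi/4}$. We obtain three estimates.
\begin{enumerate}[label=(\alph*)]
\item For $x\ge0$, $|H(x)|\le e^{ax^2/2}$. For $x\ge AR$, $|H(x)|\le e^{-x^2}$.
\item On the ray $\vartheta=\alpha$ we have $|G|\le e^{r^2\cos^2\eta/2}$, so \eqref{eq:eta} gives $|GH|\le e^{-(a-1)r^2/4}$.
\item For $s\in[R,2R]$, $|H(\theta s)|\ge e^{(\lambda-1)s^2}\ge e^{(C_0+1)R^2}$. The distance from $\theta s$ to the boundary of the sector is at least $\sin(\pi/8)>1/3$.
\end{enumerate}

\paragraph{The weights.} Apply Cauchy's formula to $GH$ on the sector, at the point $\theta s$. Large arcs contribute nothing in the limit, because $\rho>2$. By (a), (b) and (c), the ray $\vartheta=\alpha$ and the half-line $[AR,\infty)$ contribute at most a constant $C_a'$. After division by $H(\theta s)$,
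\[
\Big|G(\theta s)-\int_0^{AR}\Gamma(s,x)G(x)\,dx\Big|\le C_a'e^{-(C_0+1)R^2},\qquad
\Gamma(s,x)=\frac{H(x)}{2\pi\ii\,(x-\theta s)H(\theta s)}.
\]
Also $|\Gamma(s,x)|\le e^{-(C_0+1)R^2}e^{ax^2/2}$. Define
\begin{equation}\label{eq:W}
W_R(t,x)=\one\{0\le x\le AR\}\,\mathrm{Re}\int_R^{2R}K_{R,\theta}(t,s)\,\Gamma(s,x)\,ds.
\end{equation}
Since $\int|K_{R,\theta}(t,s)|\,ds\le e^{C_0R^2}$, the bound on $|W_R|$ follows. Now take $G=\phi(\cdot-u)$, which is real on $\R$. Lemma \ref{lem:K} gives the second bound with $C_a=1+C_a'$. \qed

\subsection{Proof of Proposition \ref{prop:marg}}\label{app:marg}

By Lemma \ref{lem:K}, $\int K_R(t,x)\phi(x-u)\,dx$ is within $e^{-R^2}$ of $\phi(t-u)$, and both numbers have modulus at most $1$. Products of at most $k$ such pairs therefore differ by at most $ke^{-R^2}$.

\paragraph{Case $k<m$.} Let $\mathcal D$ be the event in \eqref{eq:T1}. Given $U$ and $(Z_l)_{l\notin S}$, this event is fixed, and the $X_i$, $i\in S$, are independent $\mathcal N(U_i,1)$. By \eqref{eq:fS},
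\begin{equation}\label{eq:bias1}
|\E T_t-f_S(t)|\le ke^{-R^2}+\E\Big[\one_{\mathcal D^c}\prod_{i\in S}\phi(t_i-U_i)\Big].
\end{equation}
The last term is at most $\Pb(\mathcal D^c)$, and its integral in $t$ is also at most $\Pb(\mathcal D^c)$. We have $|T_t|\le e^{kC_0R^2}$. Adding the mass of $f_S$ outside $[-R,R]^S$ and using \eqref{eq:tails}, we get for $R\ge B$
\[
\E\|\hat f_S-f_S\|_1\le2p\,e^{-(R-B)^2/(2\kappa)}+(2R)^k\big(ke^{-R^2}+e^{kC_0R^2}n^{-1/2}\big).
\]
Since $(2R)^k\le C_ke^{R^2/2}$, the choice $R^2=C(B^2+\kappa\log(p/\eps))+C_k$, with large enough constants, proves (i).

\paragraph{Case $k=m$, $\tau<1$.} Here $1<a<2/\kappa$ and $a\le3/2$. Fix $a'\in(a,2/\kappa)$. For $V=(X_j\wedge X_l)_+$ we have $aV^2\le a'(V-B)_+^2+C_\tau B^2$. Integrating the second bound in \eqref{eq:tails} gives
\[
\Upsilon:=\max_{l\ne j}\E e^{a(X_j\wedge X_l)_+^2/2}\le\frac{e^{C_\tau B^2}}{1-a'\kappa/2}.
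\]
Let $\mathcal D$ now be the event in \eqref{eq:T2}. We transform $\E T_t$ in three steps.
\begin{enumerate}
\item Integrate out $Z_i$ for $i\in S\setminus\{j\}$, which affects neither $\mathcal D$ nor $X_j$, and replace the resulting factors by $\phi(t_i-U_i)$. Since $|W_R|\le e^{-R^2}e^{aA^2R^2/2}$ and $a<2$, the error is at most $k\sup|W_R|\,e^{-A^2R^2}\le ke^{-R^2}$.
\item Remove $\one_{\mathcal D}$. If $\mathcal D$ fails and $W_R(t_j,X_j)\ne0$, then $X_j=(X_j\wedge X_l)_+$ for some $l\notin S$. The error is at most $p\Upsilon e^{-R^2}$.
\item Integrate out $Z_j$. By Lemma \ref{lem:W}, the result is $f_S(t)$ up to an error $C_ae^{-R^2}$.
\end{enumerate}
Hence
\begin{equation}\label{eq:bias2}
|\E T_t-f_S(t)|\le(k+p\Upsilon+C_a)\,e^{-R^2}.
\end{equation}
Moreover $|T_t|\le e^{kC_0A^2R^2}$. For $R\ge B$, it follows that
\[
\E\|\hat f_S-f_S\|_1\le2k\,e^{-(R-B)^2/4}+(2R)^k\big((k+p\Upsilon+C_a)e^{-R^2}+e^{kC_0A^2R^2}n^{-1/2}\big).
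\]
The choice $R^2=C_\tau(B^2+\log(p/\eps))+C_{k,\tau}$ proves (ii). \qed

\subsection{Proofs of Lemma \ref{lem:stein} and Proposition \ref{prop:normal}}\label{app:normal}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
We use Stein's identity \citep{stein}: if $X\sim\mathcal N(\mu,\Sigma)$ and $\chi$ is Lipschitz, then $\mathrm{Cov}(X_i,\chi(X))=\sum_l\Sigma_{il}\,\E\,\partial_l\chi(X)$. Take
\[
\chi(X)=\min\{1,(X_j-M_j)_+/h\}.
\]
Then $\E\,\partial_l\chi=-q_{jl}$ for $l\ne j$, and $\E\,\partial_j\chi=\sum_{l\ne j}q_{jl}$. So
\[
\mathrm{Cov}(X_i,\chi(X))=\sum_{l\ne j}q_{jl}(\Sigma_{ij}-\Sigma_{il}).
\]
The difference between $\chi(X)$ and $\one\{I_1=j\}$ is at most $\one\{0<X_j-M_j<h\}$. This event has probability at most $h$, as one sees by conditioning on everything except $Z_j$. The Cauchy--Schwarz inequality gives the first claim.

For the second claim, consider the event that $|U_i|,|U_j|\le R_0$ and $X_l\le R_0$ for all $l\notin\{i,j\}$. Its probability is at least $1-(p+2)/(4p)\ge1/2$, and it does not involve $(Z_i,Z_j)$. On this event, the conditional density of $(X_i,X_j)$ is at least $\phi(2R_0+2)^2$ on the region
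\[
\{R_0<x_i<R_0+1,\ 0<x_j-x_i<h\}.
\]
This region has area $h$, and on it $(I_1,I_2)=(j,i)$. Hence $q_{ji}\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Put $L=1+B^2+\kappa$. For large absolute constants $C_1$ and $C_2$, choose
\[
\delta=\frac{\eps\gamma}{C_1pL},\qquad h=\delta^2,\qquad R^2=C_2\big(B^2+\kappa\log(pL/\delta)\big).
\]
Since $\log(1/\gamma)\le C(B^2+\kappa\log p)$, we have $R^2\le C\kappa(B^2+\kappa\log p+\log(1/\eps))$.

\emph{Accuracy of the sample means.} The three functions $\psi$ satisfy $|\psi|\le1+t^2$. Integrating out $Z_i$ and using Lemma \ref{lem:K},
\[
\Big|\E T_i^\psi-\E\big[\psi(X_i,M_i,J_i)\one\{M_i\le R,\ |X_i|\le R\}\big]\Big|\le2R(1+R^2)e^{-R^2}.
\]
By Cauchy--Schwarz and \eqref{eq:tails}, removing the indicator costs at most $CL\sqrt p\,e^{-(R-B)^2/(4\kappa)}$. The total bias is thus at most $\delta/2$. The estimators $\hat\pi_j$ and $\hat q_{jl}$ are unbiased.

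The algorithm computes $O(p^2)$ sample means, with summands bounded by $e^{CR^2}$. By Chebyshev's inequality and a union bound, if $n\ge e^{C'R^2}$ for a large absolute constant $C'$, then with probability at least $0.9$ all of $\hat\mu_i,\hat s_i,\hat c_{ij},\hat\pi_j,\hat q_{jl}$ are within $\delta$ of their targets. We work on this event.

\emph{Stability of the linear system.} Fix $i$. We have $\hat q_{ji}\ge\gamma/2$ for all $j\ne i$. Let $w\in\R^p$ satisfy $w_i=0$, and let $j\ne i$ maximize $|w_j|$. All the terms $\hat q_{jl}(w_j-w_l)$ then have the same sign, so
\begin{equation}\label{eq:maxp}
\Big|\sum_{l\ne j}\hat q_{jl}(w_j-w_l)\Big|\ge\hat q_{ji}|w_j|\ge\frac\gamma2\|w\|_\infty.
\end{equation}
In particular, the system in Algorithm \ref{alg} is nonsingular.

Let $v_l=\Sigma_{il}-\Sigma_{ii}$, so that $v_i=0$ and $|v_j-v_l|\le2\kappa$. By Lemma \ref{lem:stein}, for $j\ne i$,
\[
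\Big|\hat c_{ij}-\hat\mu_i\hat\pi_j-\sum_{l\ne j}\hat q_{jl}(v_j-v_l)\Big|\le(2+B)\delta+\sqrt\kappa\,\delta+2\kappa p\,\delta\le CpL\delta.
\]
Applying \eqref{eq:maxp} to $w=\hat v-v$ gives $\|\hat v-v\|_\infty\le CpL\delta/\gamma$. Finally, $|\hat s_i-\hat\mu_i^2-\Sigma_{ii}|\le(2+2B)\delta$. All errors are therefore at most $\eps$ when $C_1$ is large enough.

The algorithm evaluates and integrates polynomials of degree $O(R^2)=O(\log n)$, and it solves $p$ linear systems of size $p-1$. This gives the bound on its cost.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

We use Le Cam's two-point argument. Suppose that two laws have $S$-marginals at $L^1$ distance at least $8\eps$, and laws of $Y$ at total variation distance at most $\xi$. The two risks of any estimator then sum to at least $8\eps(1-n\xi)$, so $n\ge3/(4\xi)$.

\paragraph{Proof of (i).} Put
\[
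q=\frac{4\eps}{(2\Phi(B)-1)^k},\qquad\beta=\frac{m+k}{p-k}\le1,\qquad r=\beta\sqrt q,\qquad y=\tau\sqrt{\log(1/r)}.
\]
For $\eps\le\eps_0$ we have $q<1$, $y\ge4B$ and $y\sqrt r\le B$. We define two laws of $U$, indexed by a sign $\pm$. With probability $1-q$, let $U=0$. Otherwise, let $U_S$ be uniform on the points of $\{-B,B\}^k$ whose product has the given sign. Independently, set a uniformly chosen set of $m+k$ coordinates outside $S$ equal to $y$, and the others equal to $0$.

\emph{Both laws satisfy \ref{A2}.} A coordinate in $S$ contributes a factor at most $e^{B|v_i|}$. For distinct $l,l'\notin S$, we have $\Pb(U_l=y)\le r$ and $\Pb(U_l=U_{l'}=y)\le r^2$. The contribution of one or two such coordinates is thus at most the product of the factors $1+r(e^{y|v_l|}-1)$. For $s\ge0$, the inequality $ys\le y^2/(2\tau^2)+\tau^2s^2/2$ gives
\[
1+r(e^{ys}-1)\le1+rys\,e^{ys}\le1+y\sqrt r\,s\,e^{\tau^2s^2/2}\le e^{Bs+\tau^2s^2/2}.
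\]

\emph{Distances.} For probability measures $Q_+$ and $Q_-$, the two parity mixtures of their $k$-fold products differ by $2^{1-k}(Q_+-Q_-)^{\otimes k}$. Their total variation distance is therefore $\mathrm{TV}(Q_+,Q_-)^k$. It follows that the $S$-marginals are at $L^1$ distance $2q(2\Phi(B)-1)^k=8\eps$.

The two laws differ only on the event of probability $q$. Condition on this event and on the coordinates outside $S$, and let $T$ be the $m$-th largest of these. The record is then a function of $(X_i\vee T)_{i\in S}$. So the conditional distance between the two laws of $Y$ is at most $(1-\Phi(T-B))^k$, which is at most $e^{-ky^2/32}$ when $T\ge y/2$.

If $T<y/2$, at least $k$ of the $m+k$ shifted coordinates have $Z_l<-y/2$. This has probability at most $2^{m+k}e^{-ky^2/8}$. We can thus take $\xi=(2^{m+k}+1)\,r^{k\tau^2/32}$. Since $r\le C_{B,m}\sqrt{\eps/p}$, the claim follows.

\paragraph{Proof of (ii).} We truncate the critical example. Let $\nu$ be the admissible function built for $k=m$ in Appendix \ref{app:general}. Its construction does not depend on $\tau$. The record does not detect $\phi_p*\nu$, and the $S$-marginal of $\phi_p*\nu$ has $L^1$ norm $d>0$. Constants in this paragraph depend on $(B,\tau,p)$.

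Let $\nu_L$ be the restriction of $\nu(u)\,du$ to $\{|u|\le L\}$, plus an atom at $0$ chosen to make the total mass zero. For large $L$, we have $\|\nu-\nu_L\|\le e^{-L^2/4}\le d/2$. On $\{|u|\le L\}$,
\[
e^{-|u|^2/2}\le e^{(\tau^{-2}-1)L^2/2}\,e^{-|u|^2/(2\tau^2)}.
\]
Completing the square shows that Lemma \ref{lem:mix} applies to $\nu_L$ with $\Lambda=C'e^{(\tau^{-2}-1)L^2/2}$, for some $C'\ge1$.

The resulting two laws belong to $\mathcal P(B,\tau)$. Their $S$-marginals are at distance at least $\omega d/2$. Their laws of $Y$ are at distance at most $\omega\|\nu-\nu_L\|\le e^{-L^2/4}$. For small $\eps$, choose $L$ so that $\omega d/2=8\eps$. Then $e^{-L^2/4}$ is a constant multiple of $\eps^{\tau^2/(2(1-\tau^2))}$, which proves the claim. \qed

\end{document}
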